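# Root reconstruction by parsimony: a capacity criterion and sharp branching thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roch and Wang proved that maximum parsimony beats random guessing for the two-state symmetric model on a binary tree if the edge weights are bounded below and the weighted branching number exceeds $3/2$. They asked whether the branching condition is necessary. We replace it by a strictly weaker capacity condition. When all substitution probabilities are at most $1/4$, the new condition is necessary and sufficient, and the capacity gives the advantage of parsimony on every finite tree up to absolute constants. In general, the answer to their question is no: parsimony can succeed at every branching number in $(\sqrt2,2]$, even with weights bounded below. For arbitrary weights, parsimony always fails below $\sqrt2$ and always succeeds above $2^{\log 2/\log(8/3)}=1.632\ldots$. Both constants are optimal.

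## 1. Introduction

### The model

Let $T$ be the infinite complete binary tree with root $\rho$. Write $|v|$ for the depth of $v$, and $z\le v$ if $z$ lies on the path from $\rho$ to $v$. The edge above $v\ne\rho$ has a weight $\theta_v\in[0,1]$. The root receives a uniform state in $\{0,1\}$. Independently on each edge, the state is flipped with probability $(1-\theta_v)/2$.

A *cutset* $\pi$ is a finite set of vertices meeting every infinite path from the root exactly once. Let $T^\pi$ be the finite tree with leaf set $\pi$. Every finite rooted binary tree arises in this way. Put $\pi_n=\{v:|v|=n\}$.

Given the states on $\pi$, *maximum parsimony* returns the root state of an assignment with the fewest changes, tossing a fair coin if both root states are optimal. Write its probability of being correct as $(1+\Delta(\pi))/2$. We say that parsimony

- **succeeds** if $\inf_\pi\Delta(\pi)>0$;
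- **fades** if $\Delta(\pi)\to0$ as $\min_{x\in\pi}|x|\to\infty$.

The weighted branching number is defined by
$$
\Theta(v)=\prod_{\rho<z\le v}\theta_z,\qquad Z_\kappa(\pi)=\sum_{x\in\pi}\Theta(x)\kappa^{-|x|},\qquad \mathrm{br}=\sup\{\kappa>0:\inf_\pi Z_\kappa(\pi)>0\},
$$
with $\sup\emptyset=0$. Always $\mathrm{br}\le2$, and constant weights $\theta$ give $\mathrm{br}=2\theta$.

### Previous results

For constant weights and the cutsets $\pi_n$, Steel [8] identified the threshold $\theta=3/4$, and Zhang, Shen, Yang and Li [9] completed the proof. Gascuel and Steel [3] treated Yule trees. The threshold for the optimal estimator is different: it is $\theta=1/\sqrt2$ for constant weights, and general trees are treated in [1, 6].

To my knowledge, the best previous result for parsimony with general weights is the following.

**Theorem (Roch–Wang [7]).** *If $\inf_v\theta_v>0$ and $\mathrm{br}>3/2$, then parsimony succeeds.*

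Roch and Wang also treat i.i.d. weights. They leave open whether the accuracy must tend to $1/2$ when $\mathrm{br}\le3/2$.

### New results

A *unit flow* on $T^\pi$ is a function $\mu\ge0$ with $\mu(\rho)=1$ and $\mu(z)=\mu(x)+\mu(y)$ whenever $z$ has children $x,y$. For positive weights, put
$$
W(v)=(2/3)^{|v|}\Theta(v),\qquad \mathcal E(\mu)=\sum_{v\in T^\pi}\frac{\mu(v)^3}{W(v)^2},\qquad \mathrm{Cap}(\pi)=\Big(\min_\mu\mathcal E(\mu)\Big)^{-1/2}.
$$
This is an $L^3$ capacity, of the kind used by Pemantle and Peres [6] for the Ising model with plus boundary conditions. Restricting flows shows that $\mathrm{Cap}(\pi)$ decreases as $\pi$ moves away from the root. Set
$$\mathrm{Cap}=\inf_\pi\mathrm{Cap}(\pi)=\lim_n\mathrm{Cap}(\pi_n).$$

**Theorem 1 (capacity criterion).**

(a) *For every $\theta_*>0$ there is $c(\theta_*)>0$ such that $\Delta(\pi)\ge c(\theta_*)\,\mathrm{Cap}(\pi)$ whenever all weights in $T^\pi$ are at least $\theta_*$.*

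(b) *There is an absolute constant $C$ such that $\Delta(\pi)\le C\,\mathrm{Cap}(\pi)$ whenever all weights in $T^\pi$ are at least $1/2$.*

*Thus parsimony succeeds if $\inf_v\theta_v>0$ and $\mathrm{Cap}>0$. If all weights are at least $1/2$, it succeeds if and only if $\mathrm{Cap}>0$, and it fades otherwise.*

We check in Section 3 that $\mathrm{br}>3/2$ implies $\mathrm{Cap}>0$, and that $\mathrm{br}<3/2$ implies $\mathrm{Cap}=0$. So Theorem 1 contains the Roch–Wang theorem. For weights at least $1/2$, it also supplies a converse and decides the critical case.

**Example.** Let the weights lie in $[1/2,1]$ and depend only on depth, with $\theta_v=\frac34(1+\gamma/|v|)$ for large $|v|$. Then $\mathrm{br}=3/2$ for every real $\gamma$. By convexity the uniform flow is optimal on $T^{\pi_n}$, so
$$\Delta(\pi_n)\asymp\Big(\sum_{j=1}^n j^{-2\gamma}\Big)^{-1/2}.$$
Parsimony succeeds exactly when $\gamma>1/2$.

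The next two theorems determine what the branching number implies for arbitrary weights. Let
$$
p=\frac{\log 2}{2\log(4/3)}=1.204\ldots,\qquad \tau=\frac{\log2}{\log(8/3)},\qquad \kappa_*=2^\tau=1.632\ldots.
$$

**Theorem 2 (sharp necessary condition).**

(a) *For arbitrary weights in $[0,1]$, and any cutsets $\pi,\pi'$ with $\pi'\subset T^\pi$,*
$$\Delta(\pi)^p\le\tfrac54\,Z_{\sqrt2}(\pi').$$
*In particular, parsimony fades if $\mathrm{br}<\sqrt2$.*

(b) *For every $\kappa\in(\sqrt2,2]$ there are weights with $\inf_v\theta_v>0$ and $\mathrm{br}=\kappa$ for which parsimony succeeds.*

Part (b) answers the question of Roch and Wang negatively, even strictly below $3/2$. It also shows that the constant $1/2$ in Theorem 1(b) cannot be replaced by an arbitrary positive number.

**Theorem 3 (sharp sufficient condition).**

(a) *For arbitrary weights in $[0,1]$, parsimony succeeds if $\mathrm{br}>\kappa_*$.*

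(b) *If $(\min_{0<|v|\le n}\theta_v)^{1/n}\to1$, parsimony succeeds if $\mathrm{br}>3/2$.*

(c) *For every $\kappa\in(0,\kappa_*)$ there are weights with $\inf_v2^{|v|}\theta_v>0$ and $\mathrm{br}=\kappa$ for which parsimony does not succeed.*

So the lower bound on the weights in the Roch–Wang theorem can be relaxed to subexponential decay, but it cannot be dropped.

We do not decide the endpoint cases $\mathrm{br}=\sqrt2$ and $\mathrm{br}=\kappa_*$, and we do not claim that $1/2$ is the best constant in Theorem 1(b).

## 2. The recursion

Fix $\pi$. Fitch's algorithm [2] computes parsimony by assigning a set of states to each vertex. A leaf receives its observed state. An internal vertex receives the intersection of its children's sets if this is nonempty, and their union otherwise.

Let $\alpha_v$ be the probability that the set at $v$ consists of the true state at $v$ alone. Let $\beta_v$ be the probability that it consists of the other state alone. Following [7], put
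$$d_v=\alpha_v-\beta_v,\qquad u_v=3(\alpha_v+\beta_v)-2.$$
Then $\Delta(\pi)=d_\rho$, and $d_v=u_v=1$ on $\pi$. We also write $w_v=\max(-u_v,0)$.

**Notation.** For an internal vertex $z$ with children $x,y$, we always write
$$a=\theta_xd_x,\qquad b=\theta_yd_y,\qquad c_x=\frac{4-u_y}6,\qquad c_y=\frac{4-u_x}6.$$

The following recursion and bounds are [7, Proposition 1], which reformulates results of [8, 5, 9]:
$$d_z=c_xa+c_yb,\qquad u_z=\tfrac32ab-\tfrac12u_xu_y, \tag{1}$$
$$0\le d_v\le1,\qquad-\tfrac12\le u_v\le1.$$
In particular $c_v\in[1/2,3/4]$. Together with $\beta_v\ge0$, this gives
$$\sqrt{ab}\le\tfrac12(a+b)\le d_z\le\tfrac34(a+b),\qquad 3d_v\le2+u_v. \tag{2}$$
Iterating (1) down to any cutset $\pi'\subset T^\pi$ gives
$$d_\rho=\sum_{x\in\pi'}d_x\,\Theta(x)\prod_{\rho<v\le x}c_v. \tag{3}$$

We need three facts about $u$.

**Lemma 4.** *If $v_0,\dots,v_H$ is a descending path in $T^\pi$ and $d_{v_i}\le\varepsilon$ for all $i<H$, then $|u_{v_0}|\le3\varepsilon^2+2^{-H}$.*

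*Proof.* By (1) and (2), $|u_{v_i}|\le\frac32\varepsilon^2+\frac12|u_{v_{i+1}}|$. Iterate. ∎

**Lemma 5.** *If all weights are at least $\theta_*>0$, then $|u_v|\le Kd_v^2$ for all $v$, where $K\ge1$ depends only on $\theta_*$.*

*Proof.* By (1) and (2),
$$|u_z|\le\tfrac32d_z^2+\tfrac12|u_x||u_y|,\qquad d_xd_y\le d_z^2/\theta_*^2. \tag{4}$$
Choose $s\in(0,2]$ with $\theta_*^{-s}\le3/2$. Then $|u_v|\le6d_v^s$, by induction from the leaves. Indeed, one child of $z$, say $x$, has $d_x\le d_z/\theta_*$, so
$$|u_z|\le\tfrac32d_z^2+3(d_z/\theta_*)^s\le6d_z^s.$$
Next, if $|u_v|\le Ad_v^t$ everywhere, then (4) gives
$$|u_v|\le\big(\tfrac32+\tfrac12A^2\theta_*^{-2t}\big)d_v^{\min(2,2t)}$$
everywhere. Finitely many repetitions reach the exponent $2$. ∎

**Lemma 6.** *If $u_z>d_z$, then, after possibly exchanging $x$ and $y$,*
$$u_x>3a,\qquad u_y<-b,\qquad u_z\le u_xw_y.$$

*Proof.* Expanding and using (1) verifies the identity
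$$6(d_z-u_z)=3(a-u_x)(b-u_y)+2a(2+u_y-3b)+2b(2+u_x-3a).$$
The last two terms are nonnegative by (2). So the first is negative, and we may assume $u_x>a$. Since $2+u_x\ge3u_x$, the last term is at least $6b(u_x-a)$. Hence
$$0>3(u_x-a)(u_y+b)+2a(2+u_y-3b).$$
This forces $u_y<-b$. Since $w_y\le1/2$, we have $2+u_y\ge3w_y$. The last display therefore gives $0>3(w_y-b)(3a-u_x)$, so $u_x>3a$. Finally, $u_z=\frac32ab+\frac12u_xw_y\le u_xw_y$. ∎

## 3. The capacity criterion

### 3.1 Elementary properties of the capacity

Put $\lambda_v=2\theta_v/3$. Let $C_v$ be the capacity of the subtree of $T^\pi$ at $v$, computed with $v$ as root. Thus $C_v=1$ on $\pi$.

Among unit flows from $z$ that send mass $P$ to $x$, the least energy is
$$1+P^3(\lambda_xC_x)^{-2}+(1-P)^3(\lambda_yC_y)^{-2}.$$
Minimizing over $P$ gives the series–parallel law (compare [6, Lemma 3.1])
$$C_z=g(\lambda_xC_x+\lambda_yC_y),\qquad g(t)=\frac t{\sqrt{1+t^2}}. \tag{5}$$
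Since $g(t)\le t$, we get $\mathrm{Cap}(\pi)\le Z_{3/2}(\pi)$. So $\mathrm{br}<3/2$ implies $\mathrm{Cap}=0$.

Conversely, suppose $3/2<\kappa<\mathrm{br}$, and let $\zeta=\inf_\pi Z_\kappa(\pi)>0$. As in [4], the max-flow min-cut theorem gives a unit flow on each $T^\pi$ with $\mu(v)\le\zeta^{-1}\Theta(v)\kappa^{-|v|}$. Each level carries mass at most $1$, so
$$\mathcal E(\mu)\le\zeta^{-2}\sum_{n\ge0}\Big(\frac3{2\kappa}\Big)^{2n}.$$
Hence $\mathrm{Cap}>0$.

### 3.2 Proof of Theorem 1(a)

At an internal vertex $z$, let
$$t=\lambda_xd_x+\lambda_yd_y,\qquad k=\tfrac14\max(|u_x|,|u_y|)\le\tfrac14.$$
By (1), $d_z\ge(1-k)t$. Both $d_x$ and $d_y$ are at most $3t/(2\theta_*)$. So Lemma 5 gives $4k\le L^2t^2$, where $L=3\sqrt K/(2\theta_*)\ge1$.

Since $(1-k)^{-2}\le1+4k$ on $[0,1/4]$, it follows that $Ld_z\ge g(Lt)$. As $g$ is increasing, (5) and induction from the leaves give $Ld_v\ge C_v$ for all $v$. ∎

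### 3.3 Proof of Theorem 1(b)

The comparison in Section 3.2 cannot simply be reversed, because a single step of (1) need not lose anything relative to its linearization. Instead we build a flow from the recursion and bound its energy two generations at a time. Throughout, all weights are at least $1/2$.

**Step 1: a corrected recursion.** We claim that
$$|u_v|\le d_v\ \text{ for all }v,\qquad w_z\le\tfrac18|u_xu_y|\ \text{ for internal }z. \tag{6}$$
Suppose the first inequality holds at $x$ and $y$. Then $a\ge|u_x|/2$ and $b\ge|u_y|/2$, so Lemma 6 gives $u_z\le d_z$. Also
$$-u_z\le\big(\tfrac12-\tfrac38\big)|u_xu_y|\le\tfrac12ab\le d_z.$$
This proves (6) by induction. The same lower bounds on $a$ and $b$ give
$$a|u_y|+b|u_x|\ge|u_xu_y|\ge8w_z.$$

Put $h_v=d_v+w_v$, so that $0<d_v\le h_v\le2d_v$. For internal $z$, define
$$t_z=\lambda_xh_x+\lambda_yh_y,\qquad P_x=\frac{\lambda_xh_x}{t_z},\qquad P_y=\frac{\lambda_yh_y}{t_z},\qquad k_z=1-\frac{h_z}{t_z}.$$
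Set $k_v=1$ on $\pi$. Using $\lambda_v\ge1/3$, $a,b\le1$ and $u_v+2w_v=|u_v|$, we obtain
$$
\begin{aligned}
t_z-h_z&=\tfrac16(au_y+bu_x)+\lambda_xw_x+\lambda_yw_y-w_z\\
&\ge\big(\tfrac16-\tfrac18\big)\big(a|u_y|+b|u_x|\big).
\end{aligned}
$$
Moreover $\lambda_xh_x\le\frac43a$, $\lambda_yh_y\le\frac43b$ and $h_z\ge(a+b)/2$. Therefore
$$\tfrac1{32}\big(P_x|u_y|+P_y|u_x|\big)\le k_z\le\tfrac58. \tag{7}$$
In particular $h_z\le t_z$.

**Step 2: the flow.** Define
$$\mu(v)=\prod_{\rho<z\le v}P_z,\qquad Q_v=\prod_{z<v}(1-k_z),\qquad\nu(v)=\mu(v)Q_v,$$
$$q(v)=\nu(v)k_v,\qquad e(v)=\nu(v)h_v^2\le4\nu(v).$$
Then $\mu$ is a unit flow. Consider a walk from the root that is killed at $z$ with probability $k_z$, and otherwise moves to a child according to $P$. It is killed at $v$ with probability $q(v)$, so $\sum_vq(v)=1$.

Induction from the root gives $h_\rho\mu(v)=W(v)h_vQ_v$. Since $Q_v\le1$,
$$d_\rho^2\,\mathcal E(\mu)\le\sum_v\mu(v)h_v^2Q_v^2\le\sum_ve(v). \tag{8}$$
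It remains to bound the last sum by an absolute constant. For a child $x$ of $z$ we have $h_x\ge\frac32P_xt_z$. With (7), this gives
$$e(x)=\nu(z)P_x\frac{h_z}{t_z}h_x^2\ge\tfrac94P_x^3e(z),\qquad \nu(x)\ge\tfrac38P_x\nu(z). \tag{9}$$

**Step 3: a two-generation inequality.** We show that there is an absolute constant $A$ such that, for every $z\in T^\pi$,
$$\tfrac{81}{64}e(z)\le\sum_{v\text{ grandchild of }z}e(v)+A\Big(q(z)+\sum_{v\text{ child of }z}q(v)\Big). \tag{10}$$

If $z$ is a leaf, then $e(z)=q(z)$. If $z$ has a child $x$ that is a leaf, then $q(z)\ge\nu(z)P_y/32$ by (7), and $q(x)\ge\frac38P_x\nu(z)$ by (9). Hence $e(z)\le128(q(z)+q(x))$. So (10) holds in both cases.

Now suppose both children are internal. Let $s_x=P_{x_1}P_{x_2}\in[0,1/4]$, where $x_1,x_2$ are the children of $x$, and define $s_y$ likewise. Applying (9) twice,
$$\sum_{v\text{ grandchild of }z}e(v)\ge\tfrac{81}{16}e(z)\big[P_x^3(1-3s_x)+P_y^3(1-3s_y)\big].$$
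We also have
$$P_x^3(1-3s_x)+P_y^3(1-3s_y)+4P_x^2P_ys_x+4P_y^2P_xs_y-\tfrac14\ge0.$$
To see this, note that the left side is affine in $(s_x,s_y)$. Since $P_x+P_y=1$, its values at $(0,0)$, $(\frac14,0)$ and $(\frac14,\frac14)$ are
$$\tfrac34(P_x-P_y)^2,\qquad\tfrac14P_y(P_x^2-3P_xP_y+3P_y^2),\qquad\tfrac14P_xP_y.$$
These are nonnegative, and the fourth corner is symmetric to the second.

By symmetry, (10) therefore follows once we bound $e(z)P_x^2P_ys_x$ by an absolute multiple of $q(z)+q(x)$. Put $a'=\theta_{x_1}d_{x_1}$ and $b'=\theta_{x_2}d_{x_2}$. There are two cases.

*Suppose $|u_{x_1}u_{x_2}|\le a'b'$.* Then $u_x\ge a'b'$ by (1). We have $P_xh_z\le\lambda_xh_x\le t_x$ and $s_xt_x^2\le\frac{16}9a'b'\le2u_x$. Hence, by (7),
$$e(z)P_x^2P_ys_x\le2\nu(z)P_yu_x\le64\,q(z).$$

*Suppose $|u_{x_1}u_{x_2}|>a'b'$.* Since $a'b'\ge d_{x_1}d_{x_2}/4$, (6) gives $|u_{x_i}|>d_{x_i}/4$ for $i=1,2$. Lemma 5 with $\theta_*=1/2$ then gives $|u_{x_i}|>1/(16K)$. So $k_x\ge1/(512K)$ by (7). Hence, by (9),
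$$e(z)P_x^2P_ys_x\le\nu(z)P_x\le\tfrac83\nu(x)\le\tfrac83\cdot512K\,q(x).$$
This proves (10).

**Step 4: summation.** Summing (10) over $z$ gives $\frac{81}{64}\sum_v e(v)\le\sum_v e(v)+2A$. So $\sum_v e(v)\le8A$, and (8) yields $d_\rho\le\sqrt{8A}\,\mathrm{Cap}(\pi)$. ∎

## 4. Proof of Theorem 2(a)

Let $r=p-1$ and $M=5/4$. By definition $(4/3)^p=\sqrt2$. The inequalities $(4/3)^{12}<32$ and $(4/3)^5>4$ show that $1/5<r<1/4$. In particular $p<M$. By convexity, for $A,B\ge0$,
$$\sqrt2\,\big(\tfrac23(A+B)\big)^p\le A^p+B^p. \tag{11}$$

Define
$$D_v=\max(d_v,|u_v|),\qquad G_v=(1-2w_v)D_v^r+2w_vM.$$
Then $d_v^r\le D_v^r\le G_v\le M$. The term in $w_v$ pays for the amplification that a negative value of $u_v$ gives to the sibling of $v$.

**Proposition 7.** *At every internal vertex, $\sqrt2\,d_zG_z\le aG_x+bG_y$.*

Iterating this inequality down to $\pi'$ gives
$$d_\rho^p\le d_\rho G_\rho\le\sum_{x\in\pi'}\Theta(x)2^{-|x|/2}d_xG_x\le MZ_{\sqrt2}(\pi').$$
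If $\mathrm{br}<\sqrt2$, we can choose $\pi'$ to make the right side arbitrarily small, and $\pi'\subset T^\pi$ for all sufficiently deep $\pi$. So the proposition proves Theorem 2(a).

*Proof of Proposition 7.* By (1), $2w_z\le\max(u_xu_y,0)$. By symmetry, the following three cases are exhaustive.

**Case 1: $u_x,u_y\ge0$.** Let $A=a(1-u_y/4)$ and $B=b(1-u_x/4)$, so that $d_z=\frac23(A+B)$. We first show that
$$\sqrt2\,d_zD_z^r\le AD_x^r+BD_y^r.$$
If $D_z=d_z$, this follows from (11). Otherwise Lemma 6 gives $D_z=w_z\le\min(D_x,D_y)$, and it follows from $2\sqrt2/3<1$.

Put $t=u_xu_y\in[0,1]$. We have $G_z\le(1-t)D_z^r+tM$ and $2\sqrt2M/3<6/5$. Hence
$$\sqrt2\,d_zG_z\le A\big[D_x^r+t(\tfrac65-D_x^r)\big]+B\big[D_y^r+t(\tfrac65-D_y^r)\big].$$
Write $\delta=D_x^r\in[0,1]$. Since $r<1/4$, we have $u_x\le D_x\le\delta^4$. Also
$$\delta^3(\tfrac65-\delta)\le(\tfrac9{10})^3\cdot\tfrac3{10}<\tfrac14.$$
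So the first bracket is at most $\delta(1+u_y/4)$, and the first term is at most $a\delta=aG_x$. The second term is at most $bG_y$ in the same way.

**Case 2: $u_y<0$ and $D_z=d_z$.** For $\xi,\eta\in[0,1/2]$, define
$$L=\tfrac16\big((4+\eta)a+(4+\xi)b\big),\qquad F=(1-\xi\eta)L^p+\xi\eta ML,$$
$$R=(1-2\xi)a^p+2\xi Ma+(1-2\eta)b^p+2\eta Mb.$$
At $(\xi,\eta)=(w_x,w_y)$ we have $d_z\le L$ and $2w_z\le\xi\eta$, so $d_zG_z\le F$. At the same point, $R\le aG_x+bG_y$. It thus suffices to prove $\sqrt2F\le R$ at that point. Note that $R$ is affine in $(\xi,\eta)$.

At $(0,0)$ the inequality is (11). By (2), $b\le2/3$, so $a+8b/9\le43/27<(9/8)^4$. At $(0,\frac12)$ we therefore get
$$\sqrt2F=(a+\tfrac89b)^p\le a^p+\tfrac89\,p\,b\,(a+\tfrac89b)^r\le a^p+Mb=R.$$
If $u_x\ge0$, then $w_x=0$, and convexity of $F(0,\cdot)$ finishes the proof.

If $u_x<0$, then also $a\le2/3$. The corner $(\frac12,0)$ follows by symmetry, and $L\le1$ on the whole square. At $(\frac12,\frac12)$,
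$$\sqrt2F\le\sqrt2\cdot\tfrac34(a+b)\cdot\tfrac{17}{16}\le M(a+b)=R.$$
Finally, apart from the trivial case $a=b=0$,
$$\partial_\xi^2F=(1-\xi\eta)\,\partial_\xi^2(L^p)+\tfrac13\eta b\,(M-pL^r)\ge0,$$
and similarly $\partial_\eta^2F\ge0$. So $\sqrt2F-R$ is convex in each variable separately and attains its maximum at a corner.

**Case 3: $u_y<0$ and $D_z=|u_z|>d_z$.** By (1), it suffices to prove
$$\sqrt2\,c_xG_z\le G_x\qquad\text{and}\qquad\sqrt2\,c_yG_z\le G_y.$$

Suppose $u_x\ge0$. Then $u_z\ge0$, so $u_z>d_z$ and $G_z=u_z^r$. By Lemma 6, $u_z\le u_xw_y\le\min(D_x/2,D_y)$. Since $\sqrt2c_x\le\frac34\sqrt2=(4/3)^r$, we get $\sqrt2c_xG_z\le(2D_x/3)^r\le G_x$. Since $c_y\le2/3$, we get $\sqrt2c_yG_z\le D_y^r\le G_y$.

Suppose $u_x<0$. Lemma 6 gives $u_z\le d_z$, so $D_z=w_z\le w_xw_y/2\le w_x/4$. Hence $G_z\le4^{-r}w_x^r+\frac58w_x$. Using $\sqrt2c_x<1.07$, $4^{-r}<0.76$ and $w_x\le w_x^r$, we get
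$$\sqrt2\,c_xG_z\le0.82\,w_x^r+0.67\,w_x\le w_x^r+\tfrac12w_x\le G_x.$$
The last step uses $G_x=D_x^r+2w_x(M-D_x^r)$ and $w_x\le D_x\le1$. The same argument applies to $y$. ∎

## 5. Proof of Theorem 3(a) and (b)

Both proofs use the stopping cutset of [7]. Given $c\in(1/2,2/3)$, choose $\varepsilon\in(0,1)$ and an integer $H\ge1$ with
$$(4-3\varepsilon^2-2^{-H})/6\ge c.$$
For a cutset $\pi$, let $\pi'$ consist of the first vertex with $d_v>\varepsilon$ on each path from the root. This is a cutset in $T^\pi$, because $d_v=1$ on $\pi$.

Call $v\in T^{\pi'}$ *tall* if it has a descendant in $T^{\pi'}$ exactly $H$ levels below it. By Lemma 4,
$$c_v\ge c\quad\text{whenever the sibling of }v\text{ is tall.} \tag{12}$$

**Proof of (a).** Fix $\kappa_*<\kappa<\mathrm{br}$, and let $\zeta=\inf_\pi Z_\kappa(\pi)>0$. Since $(4/3)^\tau\kappa_*=2$, we may choose $c$ so that $(2c)^\tau\kappa\ge2$.

Let $N(v)$ be the number of strict ancestors of $v$ that have two tall children. By (12) and the bound $c_v\ge1/2$,
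$$\prod_{\rho<v\le x}c_v\ge2^{-|x|}(2c)^{N(x)}\qquad(x\in\pi'). \tag{13}$$

The parent of a tall vertex is tall. By induction on $n$, the sum of $2^{-N(v)}$ over tall vertices of depth $n$ is therefore at most $1$. Every $x\in\pi'$ of depth $n\ge H$ has a tall ancestor $v$ of depth $n-H$, and $N(v)\le N(x)$. Each $v$ arises from at most $2^H$ such $x$. Hence
$$\sum_{x\in\pi',\,|x|=n}2^{-N(x)}\le2^H,$$
and this is trivially true for $n<H$ as well.

Call $x\in\pi'$ *bad* if $N(x)\le\tau|x|-L$, where $L$ is a constant to be chosen. There are at most $2^{H-L}\kappa_*^n$ bad vertices of depth $n$. Their total contribution to $Z_\kappa(\pi')$ is thus at most
$$2^{H-L}\sum_{n\ge0}(\kappa_*/\kappa)^n.$$
Choose $L$, independently of $\pi$, so that this is at most $\zeta/2$. The other vertices of $\pi'$ then contribute at least $\zeta/2$. For each of them, the right side of (13) is at least $(2c)^{-L}\kappa^{-|x|}$. By (3),
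$$d_\rho\ge\varepsilon(2c)^{-L}\zeta/2.\qquad∎$$

**Proof of (b).** Fix $3/2<\kappa<\mathrm{br}$, define $\zeta$ as above, and choose $c\in(1/\kappa,2/3)$. Let $m_n=\min_{0<|v|\le n}\theta_v$.

Let $\pi''$ consist of the first vertex on each path that lies at most $H$ levels above some vertex of $\pi'$. Both children of any vertex strictly above $\pi''$ are tall. By (2), every $x\in\pi''$ has $d_x\ge\varepsilon(m_{|x|+H}/2)^H$. So (3) and (12) give
$$d_\rho\ge\varepsilon\zeta\,\inf_{n\ge0}\,(c\kappa)^n(m_{n+H}/2)^H.$$
The infimum is positive, because $c\kappa>1$ and $m_n^{1/n}\to1$. ∎

## 6. Sharpness

Both constructions use the following subtree of $T$. Fix integers $m,n\ge1$ and put $\ell=m+n$. The *$(m,n)$-backbone* contains the root. A backbone vertex of depth $j$ is

- *thin* if $(j\bmod\ell)<m$: one of its children is in the backbone, and the other is called a *side vertex*;
- *full* otherwise: both children are in the backbone.

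At a thin vertex, the signal $d$ coming up the backbone is multiplied by $(4-u)/6$, where $u$ is the value at the side vertex. The first construction makes this factor nearly $3/4$. The second makes it $1/2$.

### 6.1 Proof of Theorem 2(b)

We first show that noiseless levels amplify any fixed signal.

**Lemma 8.** *Let $v\in T^\pi$ and $0<\delta\le1$. Suppose that all edges in the $2k$ levels below $v$ have weight $1$, and that every vertex of $T^\pi$ exactly $2k$ levels below $v$ has $d\ge\delta$. Then $d_v\ge1-(1-\delta^2)^k$.*

*Proof.* Replace each leaf fewer than $2k$ levels below $v$ by its descendants at that level. This does not change $d_v$, because $(d,u)=(1,1)$ is fixed by (1) when the weights are $1$. By (2), $\alpha\ge d\ge\delta$ throughout these levels.

Let $\gamma=1-\alpha-\beta=(1-u)/3$, the probability that the Fitch set is $\{0,1\}$. By (1) and the Fitch rule,
$$d_z\ge\tfrac12(d_x+d_y)+\tfrac\delta2(\gamma_x+\gamma_y),\qquad \gamma_z\ge\alpha_x\beta_y+\alpha_y\beta_x\ge\delta(\beta_x+\beta_y).$$
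Let $\bar d_j,\bar\beta_j,\bar\gamma_j$ be the averages over the vertices $2k-j$ levels below $v$. Then $\bar d_{j+1}\ge\bar d_j+\delta\bar\gamma_j$ and $\bar\gamma_{j+1}\ge2\delta\bar\beta_j$. Since $1-d=\gamma+2\beta$, we obtain
$$\bar d_{j+2}\ge\bar d_j+\delta^2(1-\bar d_j).$$
Iterating proves the lemma. ∎

**Parameters.** Given $\kappa\in(\sqrt2,2]$, choose $m$ with $2^{m+1}<\kappa^{2m+1}$. Let $n=m+1$, so that $\ell=2m+1$. Then choose, in this order:

1. $\eta\in(0,1/3)$ with $\frac43(1-\eta)^\ell>1$;
2. an integer $H$ with $2^{-H}\le\eta$, and $\delta=2^{-\ell-H}\eta$;
3. an integer $k$ with $(1-\delta^2)^k\le\eta$;
4. a small $\varepsilon\in(0,\eta]$, specified below.

**Weights.** Give weight $1$ to the edges of the $(m,n)$-backbone and to the edges leading to side vertices. Give weight $\varepsilon$ to the two edges directly below each side vertex, and weight $1$ to the next $2k$ levels of edges. At every vertex so reached, start a fresh copy of the whole construction.

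Call a vertex a *restart* if it lies in the backbone of some copy, including the original, at a depth within that copy divisible by $\ell$. The weighted subtree at each restart is isomorphic to the whole tree.

**The branching number is at most $\kappa$.** The first restarts strictly below $\rho$ form a cutset $\pi^*$, and
$$Z_\kappa(\pi^*)=2^{m+1}\kappa^{-\ell}+B\varepsilon,$$
where $B$ does not depend on $\varepsilon$. Choose $\varepsilon$ so that this is less than $1$. By self-similarity, the $j$-th restarts form a cutset on which $Z_\kappa$ equals $Z_\kappa(\pi^*)^j$. This tends to $0$, so $\mathrm{br}\le\kappa$.

**Every cutset $\pi$ has $\Delta(\pi)\ge\delta$.** We use induction on the size of $T^\pi$. By self-similarity and the induction hypothesis, $d_v\ge\delta$ at every restart $v\ne\rho$ in $T^\pi$.

Suppose that $d_\rho<\delta$. By (2), $d$ at most doubles on descending an edge of weight $1$. A vertex of $T^\pi$ with $d<1$ is internal. Consequently, all backbone and side vertices of the original copy with depth at most $\ell+H$ are internal vertices of $T^\pi$ and have $d\le\eta$. By Lemma 4, its backbone vertices of depth at most $\ell$ have $|u|\le4\eta$.

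Let $y$ be one of its side vertices of depth at most $\ell$. The children $y_1,y_2$ of $y$ lie in $T^\pi$, and all vertices $2k$ levels below them are restarts. Lemma 8 gives $d_{y_i}\ge1-\eta$, so $u_{y_i}\ge1-3\eta$ by (2). Hence
$$u_y\le\tfrac32\varepsilon^2-\tfrac12(1-3\eta)^2\le-\tfrac12+\tfrac92\eta.$$

It follows that, in the first $\ell$ levels of the backbone, $c_v\ge\frac34(1-\eta)$ if the parent of $v$ is thin, and $c_v\ge\frac23(1-\eta)$ if it is full. The $2^{m+1}$ backbone vertices of depth $\ell$ are restarts. Iterating (1) and keeping only their contributions gives
$$d_\rho\ge2^{m+1}\big(\tfrac34\big)^m\big(\tfrac23\big)^{m+1}(1-\eta)^\ell\,\delta=\tfrac43(1-\eta)^\ell\,\delta>\delta.$$
This is a contradiction.

**Making the branching number equal to $\kappa$.** Join a new root, by two edges of weight $1$, to the tree just constructed and to a tree with constant weights $\kappa/2$. The branching number of the result is the larger of those of the two subtrees, which is $\kappa$. The weights are bounded below, and (2) gives $\Delta(\pi)\ge\delta/2$ for every $\pi$. ∎

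### 6.2 Proof of Theorem 3(c)

Given $0<\kappa<\kappa_*$, choose $m,n\ge1$ with $\kappa<2^{n/(m+n)}<\kappa_*$. The second inequality says that $(4/3)^n2^{-m}<1$. After multiplying $m$ and $n$ by a large integer, we may assume that
$$\omega:=e^{1/4}(4/3)^n2^{-m}<1.$$

Put $\theta_v=s$ for $v$ in the $(m,n)$-backbone, and $\theta_v=s2^{-|v|}$ for all other $v$. The unit flow that splits equally along the backbone is $O(2^{-n|v|/\ell})$ at $v$. So $\mathrm{br}\ge2^{n/\ell}$ when $s=1$. Since $\mathrm{br}$ is proportional to $s$, we can choose $s\in(0,1)$ with $\mathrm{br}=\kappa$.

Let $N$ be a positive multiple of $\ell$, and choose an integer $J$ with $\omega^J\le2^{-N}$. Let $\pi$ be the cutset consisting of

- the backbone vertices of depth $N+J\ell$;
- the side vertices with depth in $(N,N+J\ell]$;
- the children of the non-backbone vertices of depth $N$.

By symmetry, all backbone vertices of depth $j\in[N,N+J\ell]$ have the same values $(d_j,u_j)$. Let $N\le j<N+J\ell$. If level $j$ is thin, the side child is a leaf, so
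$$d_j\le\tfrac12d_{j+1}+2^{-N}.$$
If level $j$ is full, then
$$d_j\le\tfrac43\big(1-\tfrac14u_{j+1}\big)d_{j+1},\qquad 2w_j\le|u_{j+1}|.$$

Consider a run $i,\dots,i+n-1$ of full levels, and let the following sums and product range over $j=i+1,\dots,i+n$. The last inequality and $2w_{i+n}\le1$ give $2\sum w_j\le1+\sum|u_j|$. Equivalently, $\sum u_j\ge-1$. So $\prod(1-u_j/4)\le e^{1/4}$.

For every multiple $j$ of $\ell$ in $[N,N+J\ell)$, we conclude that
$$d_j\le\omega\,d_{j+\ell}+2^{1-N}.$$
Hence $d_N\le B2^{-N}$, where $B=1+2/(1-\omega)$. By (2), the non-backbone vertices of depth $N$ have $d\le2^{-N}$. Also by (2), the maximum of $d$ over a level grows by a factor of at most $3/2$ on moving up one level. Thus
$$\Delta(\pi)\le B\,(3/4)^N,$$
which tends to $0$ as $N\to\infty$. ∎
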